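\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\C\mathrm{P}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\epsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\CL}{\operatorname{cuplength}}
\newcommand{\ev}{\mathrm{ev}}
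\newcommand{\GW}{\mathrm{GW}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\Jst}{J_{\mathrm{st}}}

\begin{document}
\title{Periodic Reeb orbits on prequantization bundles without pinching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every contact form $f\alpha$ on a prequantization bundle over a closed symplectic manifold $M$ has infinitely many simple periodic Reeb orbits or at least $\CL(M;\Q)+1$ different periods between $\min f$ and $\max f$. No pinching, non-degeneracy or index condition is imposed. The estimate holds for the cuplength with local coefficients and extends to all stable hypersurfaces enclosing the zero section.
\end{abstract}
\maketitle

\section{Introduction}

A $1$-form $\alpha$ on a manifold of dimension $2n+1$ is a \emph{contact form} if $\alpha\wedge(d\alpha)^n$ is a volume form. Its \emph{Reeb vector field} is the section of $\ker d\alpha$ on which $\alpha$ takes the value $1$.

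Throughout, $(M,\om)$ is a closed connected symplectic manifold of dimension $2n\geq2$ with integral symplectic class, and $\wp\colon E\to M$ is a Hermitian line bundle with $c_1(E)=-[\om]$. Its circle bundle $\Sigma$, the \emph{prequantization bundle}, carries a connection form $\alpha$ with $d\alpha=\wp^*\om$. This is a contact form whose Reeb orbits are the fibers, with period $1$. Using the coordinate $r=\pi|\cdot|^2$ we identify $E\setminus M$ with $\Sigma\times\R_{>0}$ and equip it with the symplectic form $\Om=d(r\alpha)$. The \emph{action} of a loop $\gamma$ in $E\setminus M$ is $\A(\gamma)=\int_\gamma r\alpha$.

For a smooth function $f\colon\Sigma\to\R_{>0}$, the form $r\alpha$ restricts on the graph $\Sigma_f=\{r=f\}$ to the contact form $\alpha_f=f\alpha$, and the action of a periodic Reeb orbit is its period. Albers, Gutt and Hein \cite{AGH} give a cuplength estimate for the number of periods under the pinching condition $\max f<2\min f$, which is the condition $R_2/R_1<\sqrt2$ on the radii. Our main result removes this condition.

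\begin{Thm}\label{thm:main}
Let $\Sigma$ be a prequantization bundle over $(M,\om)$ and let $f\colon\Sigma\to\R_{>0}$ be any smooth function. Then $\alpha_f$ has infinitely many simple periodic Reeb orbits, or it has periodic Reeb orbits $\gamma_1,\ldots,\gamma_c$ with $c=\cl(M;\Q)+1$, all freely homotopic to the fiber, such that
\[
\min f\leq\A(\gamma_1)<\ldots<\A(\gamma_c)\leq\max f .
\]
Apart from the assertion on the homotopy class, the same holds with $c=\cl(M;\Z/p)+1$ for every prime $p$ that does not divide the covering multiplicity of any periodic orbit with period in $[\min f,\max f]$.
\end{Thm}

Here $\cl$ is the cuplength with local coefficients.

\begin{Def}
For a field $\F$, let $\cl(M;\F)$ be the largest $k$ for which there are local systems $V_1,\ldots,V_k$ of $\F$-vector spaces on $M$ and classes $\beta_i\in H^{\geq1}(M;V_i)$ with
\[
\beta_1\cup\ldots\cup\beta_k\neq0\quad\text{in }H^*(M;V_1\otimes\ldots\otimes V_k).
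\]
Allowing only $V_i=\F$ gives the usual number $\CL(M;\F)\leq\cl(M;\F)$.
\end{Def}

The powers of $[\om]$ show that $\cl(M;\Q)\geq n$. If $M$ is aspherical, then $\cl(M;\Q)=2n$ by the universality of the Berstein class \cite{DR}, whereas $\CL(M;\Q)=n$ whenever $b_1(M)=0$.

\begin{Cor}\label{cor:mult}
Let $f\colon\Sigma\to\R_{>0}$ be any smooth function.
\begin{enumerate}
\item[(i)] Let $T_0\in(0,\infty]$ be the least period of a contractible periodic Reeb orbit of $\alpha_f$. The number of simple periodic Reeb orbits is at least
\[
\frac{\cl(M;\Q)+1}{1+\lfloor(\max f-\min f)/T_0\rfloor}.
\]
In particular, it is at least $\cl(M;\Q)+1$ if $T_0>\max f-\min f$.
\item[(ii)] Either $\alpha_f$ has a periodic Reeb orbit of period at most $\frac12\max f$, or it has at least $\cl(M;\Z/p)+1$ simple periodic Reeb orbits for every prime $p$.
\end{enumerate}
\end{Cor}

\begin{Rmk}
The closest earlier results are those of \cite{AGH} and of Kerman \cite[Theorem 1.6]{K}. Both assume $\max f<2\min f$, and the respective bounds are $\CL(M;\Z/2)+1$ and $n+1$. Kerman also locates the orbits in the class of the fiber and discusses a larger range in the presence of an exact filling.

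Corollary \ref{cor:mult}(ii) contains \cite[Corollary 1.3]{AGH}, and the inner radius no longer enters. Theorem \ref{thm:main} gives the number $\CL(M;\Z/2)+1$ of \cite[Theorem 1.1]{AGH} for all $f$ if $H^*(M;\Z)$ has no $2$-torsion or if $H^1(M;\Z/2)=0$, because then $\CL(M;\Z/2)\leq\cl(M;\Q)$. For other $M$ it gives this number provided that no evenly covered orbit has its period in $[\min f,\max f]$. We do not know whether this proviso can be dropped.
\end{Rmk}

The hypersurface need not be a graph either. A closed connected hypersurface $Y\subset E\setminus M$ is \emph{stable} if it carries a $1$-form $\lambda$ with $\lambda\wedge\Om_Y^n\neq0$ and $\ker\Om_Y\subset\ker d\lambda$, where $\Om_Y=\Om|_Y$. Every hypersurface of contact type is stable. Let $R$ be the section of $\ker\Om_Y$ with $\lambda(R)=1$. A \emph{periodic orbit} is a loop $\gamma\colon S^1=\R/\Z\to Y$ with $\dot\gamma=TR(\gamma)$ for some $T\neq0$, taken up to rotation of $S^1$. Let $\cP_\tau$ be the space of periodic orbits of action $\tau$, with the $C^0$-topology. Let $\cP^F_\tau\subset\cP_\tau$ consist of those which are freely homotopic in $E\setminus M$ to the fiber of $\Sigma$. We write $\dim$ for the covering dimension, so that $\dim\emptyset=-1$.

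\begin{Thm}\label{thm:general}
Let $0<a<b$ and let $Y\subset\Sigma\times(a,b)$ be a stable hypersurface separating $\Sigma\times\{a\}$ from $\Sigma\times\{b\}$. Then
\begin{equation}\label{eq:Q}
\sum_{a<\tau<b}\big(1+\dim\cP^F_\tau\big)\geq\cl(M;\Q)+1 .
\end{equation}
If the prime $p$ does not divide the covering multiplicity of any periodic orbit with action in $(a,b)$, then also
\begin{equation}\label{eq:p}
\sum_{a<\tau<b}\big(1+\dim\cP_\tau\big)\geq\cl(M;\Z/p)+1 .
\end{equation}
\end{Thm}

Equality in \eqref{eq:Q} occurs over every product of a complex projective space with an aspherical manifold, see Remark \ref{rmk:sharp}. Stability cannot simply be omitted, since there are hypersurfaces without closed characteristics \cite{Gi}. The proof also settles the extreme case of a single period, in the spirit of \cite{GGMz}.

\begin{Cor}\label{cor:besse}
Let $0<a<\min f\leq\max f<b$. If the periodic Reeb orbits of $\alpha_f$ in the class of the fiber have only one period $\tau$ in $(a,b)$, then the Reeb flow of $\alpha_f$ is $\tau$-periodic.
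\end{Cor}

For the Hopf fibration over $\CP^{n-1}$ we obtain the following.

\begin{Cor}\label{cor:euclid}
Let $Y\subset\R^{2n}$, $n\geq2$, be a stable hypersurface contained in an open ball of radius $R_2$, and let $k\geq1$ be an integer. If no periodic orbit on $Y$ has action in $\big(0,\frac{\pi R_2^2}{k+1}\big)$, then $Y$ carries at least $n/k$ geometrically distinct closed characteristics.
\end{Cor}

For convex and starshaped hypersurfaces, statements of this kind go back to Ekeland--Lasry \cite{EL}, Ambrosetti--Mancini \cite{AM} and Berestycki--Lasry--Mancini--Ruf \cite{BLMR}. For boundaries of Liouville domains see Ginzburg--G\"urel \cite{GG}.

It is expected that $n+1$ simple periodic orbits exist for every $\alpha_f$, with no exception for short orbits. In dimension three this is a theorem of Cristofaro-Gardiner and Hutchings \cite{CGH}. In higher dimensions there are strong results on the sphere under convexity or dynamical convexity \cite{LZ,GG,CGG}, and on prequantization bundles under non-degeneracy and index conditions \cite{GGM,AbM,Liu,Xie}. We do not prove the general conjecture. The orbits in Theorem \ref{thm:main} have different periods, but several of them could cover the same simple orbit. In the setting of Theorem \ref{thm:general} this does happen, see Remark \ref{rmk:iterates}.

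In the Floer-theoretic arguments of \cite{AGH,K}, pinching keeps the energy below the threshold for bubbling. We allow bubbling and work with closed holomorphic spheres in a compactification of $\Sigma\times(a,b)$. That such spheres force one periodic orbit is due to Hofer--Viterbo \cite{HV}, Liu--Tian \cite{LT} and Lu \cite{Lu}. To obtain many, we stretch the neck along $Y$ and apply the Lusternik--Schnirelmann covering argument to the compactified moduli space itself. Virtual techniques enter only through Theorem \ref{thm:GW}, and the effect of the bubbles on cohomology is dealt with in Proposition \ref{prop:extension}.

\section{Basic constructions}

From now on $\F$ is $\Q$ or $\Z/p$. Cohomology means sheaf cohomology, which agrees with \v Cech cohomology on the metrizable spaces below. We use two standard facts. A class vanishing on a compact subset vanishes on a neighborhood of it. If a space is covered by open sets $U_1,\ldots,U_k$ and $y_i|_{U_i}=0$, then $y_1\cup\ldots\cup y_k=0$.

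\subsection{The compactification}

Let $(X,\Om)$ be the closed symplectic manifold obtained from $\Sigma\times[a,b]$ by collapsing the circle fibers in the boundary. It is an $S^2$-bundle $\wp\colon X\to M$ with sections $D_0=\{r=a\}$ and $D_\infty=\{r=b\}$. We denote the fiber over $m$ by $X_m$ and its homology class by $F$. If $w\colon S\to X$ is a map from a compact oriented surface and $w(\partial S)$ avoids $D_0\cup D_\infty$, then Stokes' theorem gives
\begin{equation}\label{eq:stokes}
\int_Sw^*\Om=\int_{\partial S}w^*(r\alpha)-a\,(w\cdot D_0)+b\,(w\cdot D_\infty).
\end{equation}

Let $t\in S^1$ be the time of the Reeb flow of $\alpha$ along a fiber, and put $s=\frac1{4\pi}\log\frac{r-a}{b-r}$. The coordinate $z=e^{2\pi(s+it)}$ identifies $X_m$ with $\C\cup\{\infty\}$, uniquely up to rotation. Together with the horizontal lift of an $\om$-compatible almost complex structure on $M$, this defines an $\Om$-compatible almost complex structure $\Jst$ on $X$. The projection $\wp$ and the two sections are holomorphic for it. We call $J$ \emph{admissible} if it is $\Om$-compatible and equals $\Jst$ near $D_0\cup D_\infty$.

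\subsection{The moduli space}

Fix an admissible $J$. Let $\Mb(J)$ be the compact metrizable space of genus zero $J$-holomorphic stable maps $u\colon C_u\to X$ in the class $F$ with two marked points $z_0,z_\infty$, see \cite[Chapter 5]{MS}. We set
\[
\M=\M(J)=\big\{u\in\Mb(J)\mid u(z_0)\in D_0,\ u(z_\infty)\in D_\infty\big\}
\]
and define $e\colon\M\to M$ by $e(u)=\wp(u(z_\infty))$.

\begin{Lemma}\label{lem:structure}
For $u\in\M$, exactly one component of $C_u$ is not mapped into $D_0$. This \emph{main component} contains $z_\infty$. It meets $D_\infty$ only at $z_\infty$, and transversely.
\end{Lemma}

\begin{proof}
The total area is $b-a$. Since $[\om]$ is integral, a non-constant holomorphic sphere in $D_\infty$ has area at least $b$, so no such sphere occurs. As $F\cdot D_\infty=1$, positivity of intersections shows that exactly one non-constant component meets $D_\infty$, and that it does so once and transversely. Any other non-constant component $B$ has area $-a\,(B\cdot D_0)>0$ by \eqref{eq:stokes}, and hence lies in $D_0$.

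Now consider a tree of components attached to the distinguished one. If $u$ were constant on it, stability would force it to contain both marked points, which is impossible. So it contains a non-constant component and, being connected, is mapped into $D_0$.
\end{proof}

By the lemma there is a unique holomorphic map $\kappa_u\colon C_u\to X_{e(u)}$ with the following properties. It is an isomorphism on the main component and constant on the others, it sends $z_0$ to $0$ and $z_\infty$ to $\infty$, and its derivative at $z_\infty$ agrees with that of $u$ modulo $TD_\infty$. Inverting $\kappa_u$ on the main component, we get a canonical parametrization
\[
v_u\colon X_{e(u)}\to X,\qquad v_u(0)\in D_0,\quad v_u(\infty)\in D_\infty .
\]
All other components are attached at points of the finite set $v_u^{-1}(D_0)$.

\begin{Lemma}\label{lem:continuity}
Let $u_\nu\to u$ in $\M$. In a local trivialization of $X$ we have $v_{u_\nu}\to v_u$ in $C^\infty_{\mathrm{loc}}$ away from $v_u^{-1}(D_0)$. Moreover, for large $\nu$ there are continuous maps $\psi_\nu\colon C_{u_\nu}\to C_u$, preserving $z_\infty$ and the fundamental class, such that the $C^0$-distance between $(\kappa_{u_\nu},u_\nu)$ and $(\kappa_u,u)\circ\psi_\nu$ tends to zero.
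\end{Lemma}

\begin{proof}
By the definition of Gromov convergence, the main components can be parametrized by $\C\cup\{\infty\}$, with $z_\infty=\infty$, so that they converge in $C^\infty_{\mathrm{loc}}$ away from the nodes of $u$. In these parametrizations the points leading to $z_0$ converge, and so do the normal derivatives at $z_\infty$. Hence the M\"obius maps $\kappa_{u_\nu}$ converge to $\kappa_u$, which gives the first claim.

For $\psi_\nu$ we take the usual maps collapsing the vanishing circles, for which $u_\nu$ and $u\circ\psi_\nu$ become uniformly close. They can be chosen to be the identity on the main component outside shrinking disks around the nodes, and to send each disk, with everything attached to it, into the corresponding disk with its tree. Then $\kappa_{u_\nu}$ and $\kappa_u\circ\psi_\nu$ become uniformly close as well.
\end{proof}

Let $\Lambda=C^0(S^1,X)/S^1$, with the quotient metric. For $u\in\M$ and $s\in\R$ we have the loop
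\[
\ell_u(s)=[v_u(s,\cdot)]\in\Lambda .
\]
It avoids $D_\infty$, and for all but finitely many $s$ it avoids $D_0$. For these $s$ we put $\A_u(s)=\A(\ell_u(s))$. By Lemma \ref{lem:continuity}, the set of such pairs $(u,s)$ is open in $\M\times\R$, and $\ell_u(s)$ and $\A_u(s)$ are continuous on it. Formula \eqref{eq:stokes} and positivity of intersections give, for $s<s'$,
\begin{equation}\label{eq:action}
a<\A_u(s)<b,\qquad \A_u(s')-\A_u(s)=\int_{[s,s']\times S^1}v_u^*\Om+a\,k ,
\end{equation}
where $k\geq0$ counts with multiplicity the points of $v_u^{-1}(D_0)$ in $[s,s']\times S^1$. Thus $\A_u$ is increasing, and it jumps by at least $a$ wherever it is undefined.

We need the following properties of genus zero Gromov--Witten invariants, which hold on any closed symplectic manifold. Let $\ev\colon\Mb(J)\to X\times X$ be the evaluation map.

\begin{Thm}[\cite{P,BX,CR}]\label{thm:GW}
There is a linear map $\GW\colon H^*(X\times X;\F)\to\F$ such that the following holds for every compatible $J$.
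\begin{enumerate}
\item[(a)] If $\ev^*y=0$ in $H^*(\Mb(J);\F)$, then $\GW(y)=0$.
\item[(b)] If all elements of $\Mb(J)$ are regular and have no automorphisms, then $\GW(y)$ is the value of $\ev^*y$ on the fundamental class of $\Mb(J)$.
\end{enumerate}
For $\F=\Q$ the same is true for orbifold stable maps to a closed symplectic orbifold. In that case $\ev$ takes values in the prescribed twisted sectors, and in {\rm(b)} automorphisms are allowed and the orbifold fundamental class is used.
\end{Thm}

For $\F=\Q$, Pardon \cite[Section 9]{P} constructs the virtual class as a functional on the \v Cech cohomology of $\Mb(J)$. For $\F=\Z/p$ we use the reduction of the integral class of Bai and Xu \cite{BX} belonging to the trivial isotropy type. The orbifold invariants are due to Chen and Ruan \cite[Theorems A and B, Section 3]{CR}. In the last two constructions the virtual cycle comes from an arbitrarily small perturbation. It therefore lies in a neighborhood of $\Mb(J)$ on which $\ev^*y$ still vanishes, and this is (a). Orbifolds are needed only for the assertions on homotopy classes.

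\begin{Prop}\label{prop:injective}
Let $J$ be admissible.
\begin{enumerate}
\item[(i)] The map $e^*\colon H^*(M;V)\to H^*(\M;e^*V)$ is injective for every local system $V$ of $\F$-vector spaces.
\item[(ii)] For $\F=\Q$ the same holds for a compact subset $\M^F\subset\M$ with the following property. If $u\in\M^F$ and $\ell_u(s)$ avoids $D_0$, then $\ell_u(s)$ is freely homotopic to the fiber in $\Sigma\times(a,b)$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $\mu\in H^{2n}(M;\F)$ be the orientation class. By Poincar\'e duality, every non-zero $\beta\in H^*(M;V)$ pairs to $\mu$ with some class in $H^*(M;V^*)$. So injectivity follows once we know that $e^*\mu\neq0$.

\medskip\noindent{\bf Step 1:} We prove (i). A $\Jst$-holomorphic stable map in the class $F$ projects to a holomorphic curve of zero area in $M$. So it has degree one onto a fiber, and $\Mb(\Jst)=X\times_MX$. These maps have no automorphisms. They are regular, because the linearized operator is triangular, and its diagonal entries are Cauchy--Riemann operators on $T\CP^1$ and the standard one on a trivial bundle. Hence $\GW(y)=1$ for
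\[
y=\PD[D_0]\times\big(\PD[D_\infty]\cup\wp^*\mu\big).
\]
Suppose that $e^*\mu=0$ on $\M(J)$. Then the three factors of $\ev^*y$ vanish on $\{u(z_0)\notin D_0\}$, on $\{u(z_\infty)\notin D_\infty\}$ and on a neighborhood of $\M(J)$, respectively. These open sets cover $\Mb(J)$. So $\ev^*y=0$, contradicting Theorem \ref{thm:GW}(a).

\medskip\noindent{\bf Step 2:} We reduce the homotopy condition in (ii) to a congruence. Write $\om(\pi_2(M))=N\Z$ with $N\geq0$. By the homotopy sequence of $\Sigma\to M$, the $N$-fold fiber is contractible. The loop $\ell_u(s)$ bounds the part of $v_u$ below $s$, a disk in the disk bundle $X\setminus D_\infty$. It is therefore homotopic to the $d$-fold fiber, where $d$ is the intersection number of this disk with $D_0$. A sphere $B$ in $D_0$ has $B\cdot D_0=-\om(B)\in N\Z$, so $v_u\cdot D_0\equiv1$ modulo $N$. It thus suffices that the elements of $\M^F$ satisfy
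\begin{equation}\label{eq:congruence}
\text{the multiplicity of each point of }v_u^{-1}(D_0)\setminus\{0\}\text{ lies in }N\Z .
\end{equation}
For $N=1$ this is no condition, and for $N=0$ there are no such points. In both cases we take $\M^F=\M$.

\medskip\noindent{\bf Step 3:} For $N\geq2$ we impose \eqref{eq:congruence} by the root construction, as is done in algebraic geometry \cite{Ca}. Let $X_N$ be the orbifold with underlying space $X$ and isotropy $\Z/N$ along $D_0$, with uniformizing fiber coordinate $w$, where $w^N=z$. Admissible almost complex structures lift to these charts. Both $J$ and $\Jst$ are compatible with the orbifold symplectic form $d(r_N\alpha)$. Here $r_N$ is a function of $r$ with positive derivative, which equals $a+\mathrm{const}\cdot|w|^2$ near $D_0$ and equals $r$ outside a neighborhood of $D_0$ on which $J=\Jst$.

Consider orbifold stable maps in the class $F$ for which $z_\infty$ is an ordinary point and $z_0$ lies in the twisted sector where the local group acts on $w$ by $e^{2\pi i/N}$. For $\Jst$ these are the orbifold fibers with an arbitrary position of $z_\infty$. They are regular as in Step 1, and evaluation at $z_\infty$ has non-zero degree onto $X$. So the invariant with the single insertion $\PD[D_\infty]\cup\wp^*\mu$ at $z_\infty$ is non-zero. As in Step 1, the pull-back of $\mu$ is then non-zero on the compact space of $J$-holomorphic orbifold stable maps with $u(z_\infty)\in D_\infty$. Forgetting the orbifold structure maps this space continuously to $\M$. We let $\M^F$ be the image, so that $e^*\mu\neq0$ on $\M^F$.

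It remains to check \eqref{eq:congruence} at a point $\zeta\neq0$ of multiplicity $k$. Orbifold points of the domain are marked points or nodes. If $\zeta$ is not a node, then $v_u$ lifts to the $w$-chart near $\zeta$, and $N$ divides $k$. Otherwise a tree without marked points is attached at $\zeta$. On each component $B$ of this tree, the normal orbifold line bundle of $D_0$ has degree $-\om(B)/N\in\Z$. This degree is congruent modulo $\Z$ to the sum of the weights of the local groups on the bundle. At the two branches of a node the weights add up to an integer. Summing over the tree shows that the weight at $\zeta$ is an integer. Computed on the main component, this weight is $k/N$ modulo $\Z$. Hence $N$ divides $k$.
\end{proof}

\subsection{Stretching the neck}

Let $Y$ be as in Theorem \ref{thm:general}. It has a collar $[-2\delta,2\delta]\times Y\subset\Sigma\times(a,b)$ on which $\Om=\Om_Y+d(\rho\lambda)$, where $\rho$ is the first coordinate. After changing the signs of $\rho$ and $\lambda$ if necessary, $\rho$ increases towards $D_\infty$. By stability, $\xi=\ker\lambda\subset TY$ is $\Om$-orthogonal to the span of $\partial_\rho$ and $R$. So there is an admissible almost complex structure which on the collar preserves $\xi$ and sends $\partial_\rho$ to $R$. For $\eps>0$ we keep it on $\xi$ and outside the collar, and set
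\[
J_\eps\partial_\rho=g_\eps(\rho)R,\qquad g_\eps(\rho)=\frac{\chi(\rho)}{\sqrt{\rho^2+\eps^2}}+1-\chi(\rho).
\]
Here $\chi\colon\R\to[0,1]$ is supported in $(-2\delta,2\delta)$ and equals $1$ on $[-\delta,\delta]$. Each $J_\eps$ is admissible. On the \emph{neck} $\{|\rho|\leq\delta\}$ we use the coordinate $h$ given by $\rho=\eps\sinh h$. Then $J_\eps\partial_h=R$, and $h$ ranges over $[-L_\eps,L_\eps]$ with $L_\eps\to\infty$ as $\eps\to0$.

\begin{Lemma}\label{lem:energy}
There is a constant $T_*$ such that for all $\eps>0$, $u\in\M(J_\eps)$ and $-L_\eps\leq h_1<h_2\leq L_\eps$,
\[
\int_{\{h_1<h\circ v_u<h_2\}}|\nabla(h\circ v_u)|^2\,ds\,dt\leq T_*(h_2-h_1).
\]
\end{Lemma}

\begin{proof}
Write $v=v_u$. The integrand equals $v^*(dh\wedge\lambda)$. By the coarea formula it suffices to bound $I(c)=\int_{\{h\circ v=c\}}v^*\lambda$ for regular values $c$. On the neck, $v^*\Om$ is the sum of the non-negative forms $v^*(d\rho\wedge\lambda)$ and $v^*(\Om_Y+\rho\,d\lambda)$, and $v$ has area less than $b$. The first form gives $\int_{-\delta}^{\delta}I\,d\rho\leq b$, so $I(c)\leq b/2\delta$ for some $c$. The second form and $v^*d\lambda$ depend only on the $\xi$-component of $dv$. Hence $|v^*d\lambda|\leq C\,v^*\Om$ with $C$ independent of $\eps$. By Stokes' theorem any two values of $I$ differ by at most $Cb$, and we can take $T_*=b/2\delta+Cb$.
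\end{proof}

The next lemma is a version of Hofer's bubbling-off analysis \cite{H}. It requires no non-degeneracy.

\begin{Lemma}\label{lem:limit}
Let $\eps_\nu\to0$, $u_\nu\in\M(J_{\eps_\nu})$, $s_\nu\in\R$ and $l_\nu\to\infty$ satisfy
\[
\A_{u_\nu}(s_\nu+l_\nu)-\A_{u_\nu}(s_\nu-l_\nu)\to0 .
\]
Then a subsequence of the loops $v_{u_\nu}(s_\nu,\cdot)$ converges in $C^\infty(S^1,X)$, either to a constant loop or to a periodic orbit on $Y$ with $|T|\leq T_*$.
\end{Lemma}

\begin{proof}
We measure derivatives in a metric which is the product of $g_\eps^2d\rho^2$ and a fixed metric of $Y$ on the collar, and independent of $\eps$ elsewhere. Let $x_\nu\to x$ in $X$. If $x\notin Y$, then the metrics and almost complex structures, based at $x_\nu$, converge in $C^\infty_{\mathrm{loc}}$ to a complete metric and an $\Om$-compatible structure on a component of $X\setminus Y$. If $x\in Y$, we use the coordinate $h'=h-h(x_\nu)$, in which
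\begin{equation}\label{eq:rho}
\rho=\rho(x_\nu)\cosh h'+\sqrt{\rho(x_\nu)^2+\eps_\nu^2}\,\sinh h'\longrightarrow0\quad\text{in }C^\infty_{\mathrm{loc}} .
\end{equation}
The limit is then $\R\times Y$ with a translation invariant structure, and $\Om$ converges to $\Om_Y$.

By \eqref{eq:action}, the area of $v_{u_\nu}$ on $[s_\nu-l_\nu,s_\nu+l_\nu]\times S^1$ tends to zero. Consider any $C^\infty_{\mathrm{loc}}$-limit $w$ of shifted or rescaled pieces of these annuli, defined on $\C$ or on $\R\times S^1$, with bounded derivative. If its target is $X\setminus Y$, it has zero area and is constant. If its target is $\R\times Y$, then $w^*\Om_Y=0$, so $w$ is tangent to the span of $\partial_h$ and $R$. On the universal cover of its domain it therefore has the form
\begin{equation}\label{eq:leaf}
w=\big(\operatorname{Re}\Phi,\ \varphi_{\operatorname{Im}\Phi}(y)\big),
\end{equation}
where $\varphi$ is the flow of $R$, $y\in Y$, and $\Phi$ is an entire function. Since $\Phi'$ is bounded, $\Phi(\zeta)=T\zeta+\mathrm{const}$. Moreover, Lemma \ref{lem:energy} gives
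\begin{equation}\label{eq:slab}
\int_{\{0<h'\circ w<1\}}|\nabla(h'\circ w)|^2\leq T_* .
\end{equation}
If the domain is $\C$, this forces $T=0$. So all such limits defined on $\C$ are constant.

It follows that $|dv_{u_\nu}|$ is uniformly bounded on $[s_\nu-l_\nu+1,s_\nu+l_\nu-1]\times S^1$. Otherwise Hofer's lemma and rescaling would produce a non-constant limit on $\C$ with bounded derivative. Hence a subsequence of $v_{u_\nu}(s_\nu+\cdot,\cdot)$ converges to a cylinder $w$ with bounded derivative. It is constant or of the form \eqref{eq:leaf} with $T\neq0$. In the second case $T$ is real, because $\operatorname{Re}\Phi$ is periodic in $t$. So the $Y$-component of $w(0,\cdot)$ is a periodic orbit, and \eqref{eq:slab} reads $|T|\leq T_*$. By \eqref{eq:rho}, the loops also converge as loops in $X$.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}

We prove both inequalities at once. For \eqref{eq:Q}, let $\F=\Q$ and $\cN=\M^F(J_\eps)$, and consider only orbits in the class of the fiber. For \eqref{eq:p}, let $\F=\Z/p$ and $\cN=\M(J_\eps)$, and consider all orbits.

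We may assume that the sum in question is finite. Then the orbits under consideration have finitely many actions $\tau_1,\ldots,\tau_m$ in $(a,b)$, and the corresponding spaces of orbits have finite dimensions $d_1,\ldots,d_m$. Before constructing $X$ we increase $a$ and decrease $b$ slightly, keeping $Y$ and all $\tau_j$ strictly in between. In this way we arrange that
\begin{equation}\label{eq:generic}
\text{the only actions in }[a,b]\text{ are }\tau_1,\ldots,\tau_m,\quad\text{and}\quad\tau_j\notin a\Z\cup b\Z\text{ for all }j.
\end{equation}
Let $K_j\subset\Lambda$ be the set of orbits under consideration with action $\tau_j$ and $|T|\leq T_*$. It is compact, since $\tau_j\neq0$, and $\dim K_j\leq d_j$.

The plan is to cover $\cN$ by $\sum_j(1+d_j)$ open sets, on each of which $e^*$ vanishes in positive degrees.

\subsection{Covering the moduli space}

\begin{Prop}\label{prop:cover}
Let $O_j\subset\Lambda$ be open neighborhoods of the sets $K_j$. If $\eps$ is sufficiently small, there are open sets $U_1,\ldots,U_m$ covering $\cN$ and continuous functions $\sigma_j\colon U_j\to\R$ such that for all $u\in U_j$ the loop $\ell_u(\sigma_j(u))$ avoids $D_0$ and lies in $O_j$.
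\end{Prop}

\begin{proof}
For $0<\eta<a/2$ let $Q_j\subset\cN\times\R$ be the set of pairs $(u,s)$ for which both numbers $\A_u(s\pm1/\eta)$ are defined and lie in $(\tau_j-\eta,\tau_j+\eta)$. This set is open. Since $\A_u$ is increasing and its jumps are at least $a$, the set $\{s\mid(u,s)\in Q_j\}$ is an interval, and for $s$ in this interval $\ell_u(s)$ avoids $D_0$.

\medskip\noindent{\bf Step 1:} \emph{There is an $\eta$ such that $\ell_u(s)\in O_j$ whenever $\eps<\eta$ and $(u,s)\in Q_j$.}

Otherwise there is a sequence of counterexamples with $j$ fixed and $\eps_\nu<\eta_\nu\to0$. By Lemma \ref{lem:limit} we may assume that the loops converge, and their actions tend to $\tau_j$. If the limit is constant, the loops bound small disks whose areas tend to zero. Then \eqref{eq:stokes} gives $\tau_j\in a\Z\cup b\Z$, which contradicts \eqref{eq:generic}. So the limit is a periodic orbit of action $\tau_j$ with $|T|\leq T_*$. In the case $\cN=\M^F$ it is homotopic to the fiber. It therefore lies in $K_j\subset O_j$, again a contradiction. We fix such an $\eta$.

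\medskip\noindent{\bf Step 2:} \emph{If $\eps$ is small, then for every $u\in\cN$ there are $j$ and $s$ with $(u,s)\in Q_j$.}

Write $L=L_\eps$ and extend $h$ from the neck to a Lipschitz function $X\to[-L,L]$ by the constants $\pm L$. The mean value
\[
\bar h(s)=\int_0^1h(v_u(s,t))\,dt
\]
equals $-L$ for $s\ll0$ and $L$ for $s\gg0$. Choose $s_-<s_+$ with $\bar h(s_\pm)=\pm L$ and $|\bar h|<L$ on $(s_-,s_+)$. For $s$ in this interval, $\ell_u(s)$ meets the neck. The Cauchy--Schwarz inequality and Lemma \ref{lem:energy} give
\[
(2L)^2\leq(s_+-s_-)\int|\nabla(h\circ v_u)|^2\leq(s_+-s_-)\,2LT_* ,
\]
so $s_+-s_-\geq2L/T_*$. Divide $[s_-,s_+]$ into $\lfloor\sqrt L\rfloor$ nearly equal intervals at whose endpoints $\A_u$ is defined. On one of them $\A_u$ increases by at most $b/\lfloor\sqrt L\rfloor$.

Suppose now that the claim fails for $u_\nu$ with $\eps_\nu\to0$, and let $s_\nu$ be the midpoint of the interval just found. By Lemma \ref{lem:limit} we may assume that $\ell_{u_\nu}(s_\nu)$ converges. A constant limit would lie in the neck, where $r\alpha$ is smooth. The actions would then tend to zero, contrary to \eqref{eq:action}. So the limit is an orbit under consideration with action in $[a,b]$, and this action is some $\tau_j$. Then $(u_\nu,s_\nu)\in Q_j$ for large $\nu$, a contradiction.

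\medskip\noindent{\bf Step 3:} Let $U_j$ be the projection of $Q_j$ to $\cN$. These sets are open, and they cover $\cN$ by Step 2. The projection $Q_j\to U_j$ has constant local sections and convex fibers. A partition of unity gives a continuous section $\sigma_j$, and Step 1 shows that it has the required property.
\end{proof}

\subsection{Cohomology classes and bubbling}

We want to compare $e(u)$ with the points of the loop $\wp\circ\ell_u(\sigma_j(u))$. Moving along a ray to $z_\infty$ does not give a homotopy, because the ray may run through a point where a bubble forms. We show that the comparison nevertheless works in cohomology. Consider the $S^2$-bundle
\[
q\colon\cS=e^*X=\{(u,z)\mid u\in\M,\ z\in X_{e(u)}\}\to\M
\]
and its subset $\cS^\circ=\{(u,z)\mid v_u(z)\notin D_0\}$. By Lemma \ref{lem:continuity}, $\cS^\circ$ is open and the map $v\colon\cS^\circ\to X$, $v(u,z)=v_u(z)$, is continuous. The section $\iota(u)=(u,\infty)$ takes values in $\cS^\circ$, and $\wp\circ v\circ\iota=e$.

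\begin{Prop}\label{prop:extension}
Let $V$ be a local system on $M$. Over $\cS^\circ$ there is an isomorphism $(\wp\circ v)^*V\cong q^*e^*V$ which is the identity along $\iota$. Under this isomorphism, for every $\beta\in H^*(M;V)$ the class $(\wp\circ v)^*\beta$ is the restriction of a class $\tilde\beta\in H^*(\cS;q^*e^*V)$.
\end{Prop}

\begin{proof}
We pull $\beta$ back to the family of graphs of the curves, bubbles included, and push it forward to $\cS$.

\medskip\noindent{\bf Step 1:} \emph{The family of graphs.} Let $G$ be the manifold of homotopy classes of paths in $X$ relative to their endpoints, with the covering map $(p_1,p_2)\colon G\to X\times X$. Since $C_u$ is simply connected, $(\kappa_u,u)$ has a unique lift $g_u\colon C_u\to G$ which sends $z_\infty$ to a constant path. Put
\[
\Gamma_u=g_u(C_u),\qquad\Gamma=\{(u,g)\mid u\in\M,\ g\in\Gamma_u\}\subset\M\times G .
\]
In the situation of Lemma \ref{lem:continuity}, the lifts $g_{u_\nu}$ and $g_u\circ\psi_\nu$ become uniformly close. Hence $\Gamma$ is compact. The map
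\[
\Pi\colon\Gamma\to\cS,\qquad\Pi(u,g)=(u,p_1(g)),
\]
is proper, and it is bijective over $\cS^\circ$. It is therefore a homeomorphism over $\cS^\circ$, and there $p_2=v\circ\Pi$. Parallel transport along the paths identifies $(\wp\circ p_2)^*V$ with $(\wp\circ p_1)^*V=\Pi^*q^*e^*V$. This gives the isomorphism of local systems, as well as a class
\[
(\wp\circ p_2)^*\beta\in H^*(\Gamma;\Pi^*q^*e^*V).
\]

\medskip\noindent{\bf Step 2:} \emph{Integration over the fibers.} Let $\bar q=q\circ\Pi$. By proper base change, the stalk of $R^k\bar q_*\F$ at $u$ is $H^k(\Gamma_u;\F)$. The set $\Gamma_u$ is a finite union of smooth images of $S^2$, so its Hausdorff dimension, and hence its covering dimension, is at most two. Thus $R^k\bar q_*\F=0$ for $k>2$.

We claim that the maps
\[
H^2(\Gamma_u;\F)\to\F,\qquad y\mapsto\langle g_u^*y,[C_u]\rangle,
\]
form a morphism of sheaves $R^2\bar q_*\F\to\F$. Indeed, $y$ extends to an open neighborhood $W$ of $\Gamma_u$ in $G$, and this extension represents the germ $y$. If $u_\nu\to u$, then for large $\nu$ the map $g_{u_\nu}$ takes values in $W$ and is homotopic in $W$ to $g_u\circ\psi_\nu$. Since $\psi_\nu$ preserves the fundamental class, $\langle g_{u'}^*y,[C_{u'}]\rangle$ is constant for $u'$ near $u$. This proves the claim. As the higher direct images vanish, we obtain a morphism
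\[
\operatorname{tr}\colon Rq_*R\Pi_*\F=R\bar q_*\F\to\F[-2]
\]
in the derived category of sheaves on $\M$.

\medskip\noindent{\bf Step 3:} \emph{The push-forward.} We use Verdier duality \cite[Sections 3.1 and 3.3]{KS}: for the oriented $S^2$-bundle $q$, the functor $Rq_*$ has the right adjoint $q^!=q^*[2]$, and the counit is integration over the fiber. Thus $\operatorname{tr}$ corresponds to a morphism
\[
\Theta\colon R\Pi_*\F\to\F
\]
on $\cS$. Since $\kappa_u$ has degree one, the composition of $Rq_*\F\to R\bar q_*\F$ with $\operatorname{tr}$ is integration over the fiber. By adjunction, the composition of the natural morphism $\F\to R\Pi_*\F$ with $\Theta$ is the identity. Over $\cS^\circ$ the natural morphism is an isomorphism, so there $\Theta$ is its inverse.

Tensoring $\Theta$ with $q^*e^*V$ and using the projection formula, we obtain a homomorphism
\[
H^*(\Gamma;\Pi^*q^*e^*V)\to H^*(\cS;q^*e^*V)
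\]
which commutes with restriction to $\Pi^{-1}(\cS^\circ)\cong\cS^\circ$. We let $\tilde\beta$ be the image of $(\wp\circ p_2)^*\beta$.
\end{proof}

\subsection{The cuplength estimate}

For a periodic orbit $\gamma$, choose an open tubular neighborhood $W_\gamma\subset X$ of the embedded circle $\gamma(S^1)$. Let $O_\gamma\subset\Lambda$ be the open set of loops which lie in $W_\gamma$ and are homotopic to $\gamma$ in $W_\gamma$.

\begin{Lemma}\label{lem:vanishing}
Let $\gamma$ be a periodic orbit whose covering multiplicity $k$ is non-zero in $\F$. Let $U\subset\cN$ be open and $\sigma\colon U\to\R$ continuous. Assume that $\ell_u(\sigma(u))$ avoids $D_0$ and lies in $O_\gamma$ for all $u\in U$. Then $e^*\beta|_U=0$ for every local system $V$ and every $\beta\in H^{\geq1}(M;V)$.
\end{Lemma}

\begin{proof}
We may assume $U\neq\emptyset$. The loops $\ell_u(s)$ bound disks in $X$, so $\wp\circ\gamma$ is contractible and $(\wp\circ\gamma)^*\beta=0$. Up to homotopy equivalence, $\gamma\colon S^1\to W_\gamma$ is a $k$-fold covering. By the transfer it is injective in cohomology. Hence $\wp^*\beta$ vanishes on $W_\gamma$.

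Let $\hat U\subset\cS^\circ$ be the union of the circles $\{s=\sigma(u)\}\subset q^{-1}(u)$, $u\in U$, and let $\hat q\colon\hat U\to U$ be the projection. The map $v$ sends $\hat U$ into $W_\gamma$. So the class $\tilde\beta$ of Proposition \ref{prop:extension} vanishes on $\hat U$. Moving along meridians, the inclusion $\hat U\to\cS$ is fiberwise homotopic to $\iota\circ\hat q$. Therefore
\[
\hat q^*e^*\beta=\hat q^*\iota^*\tilde\beta=\tilde\beta|_{\hat U}=0 .
\]
Finally, the pull-back under $v$ of a generator of $H^1(W_\gamma;\Z)$ takes the value $\pm k$ on each fiber of the circle bundle $\hat q$. By the Leray--Hirsch theorem $\hat q^*$ is injective, also with coefficients in $e^*V$, and the lemma follows.
\end{proof}

We can now finish the proof of Theorem \ref{thm:general}. The sets $O_\gamma$, $\gamma\in K_j$, cover the compact metric space $K_j$ of dimension at most $d_j$. By Ostrand's theorem \cite{O}, this cover has a finite open refinement consisting of $d_j+1$ families of pairwise disjoint sets. Disjoint relatively open subsets of $K_j$ extend to disjoint open subsets of the metric space $\Lambda$. We thus obtain open sets $O_{j,0},\ldots,O_{j,d_j}\subset\Lambda$ covering $K_j$, each of which is a finite disjoint union of open subsets of sets $O_\gamma$ with $\gamma\in K_j$.

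Apply Proposition \ref{prop:cover} with $O_j=\bigcup_iO_{j,i}$ and set
\[
U_{j,i}=\{u\in U_j\mid\ell_u(\sigma_j(u))\in O_{j,i}\}.
\]
These are $c=\sum_j(1+d_j)$ open sets which cover $\cN$. Each is a finite disjoint union of open sets to which Lemma \ref{lem:vanishing} applies. So $e^*\beta$ vanishes on each $U_{j,i}$ whenever $\beta$ has positive degree. For any $c$ classes $\beta_i\in H^{\geq1}(M;V_i)$ we conclude that $e^*(\beta_1\cup\ldots\cup\beta_c)=0$ on $\cN$. By Proposition \ref{prop:injective} this implies $\beta_1\cup\ldots\cup\beta_c=0$. Hence $c\geq\cl(M;\F)+1$. \qed

\section{Proofs of Theorem \ref{thm:main} and the corollaries}

\subsection{Periodic Reeb orbits}

Here $Y=\Sigma_f$ and $\lambda=\alpha_f$, so that the action of an orbit equals $T$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume that there are finitely many simple periodic orbits. Then every $\cP_\tau$ is finite and the set of periods is discrete. Choose $0<a<\min f$ and $b>\max f$ such that all periods in $(a,b)$ lie in $[\min f,\max f]$. The left-hand sides of \eqref{eq:Q} and \eqref{eq:p} now count the periods in $[\min f,\max f]$, of the orbits in the class of the fiber and of all orbits, respectively.
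\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mult}]
We may assume that there are finitely many simple periodic orbits.

(i) Suppose that two of the orbits from Theorem \ref{thm:main} are iterates $x^k$ and $x^l$, $k>l$, of the same simple orbit. The fiber is central in $\pi_1(\Sigma)$, so both iterates equal it in $\pi_1(\Sigma)$, and $x^{k-l}$ is contractible. Their periods therefore differ by at least $T_0$. Hence one simple orbit accounts for at most $1+\lfloor(\max f-\min f)/T_0\rfloor$ of the $\cl(M;\Q)+1$ periods.

(ii) If all periods exceed $\frac12\max f$, then every orbit of period at most $\max f$ is simple. So the second part of Theorem \ref{thm:main} applies to every $p$, and the orbits it provides are simple.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:besse}]
The fixed point set $\hat K\subset\Sigma_f$ of the time-$\tau$ Reeb flow is compact and carries a circle action without fixed points. So the generator $x\in H^2(BS^1;\Q)$ is nilpotent in $H^*_{S^1}(\hat K;\Q)$. Suppose that $\hat K\neq\Sigma_f$. Then $H^k(\hat K;\Q)=0$ for $k\geq2n+1$. By the Gysin sequence, multiplication by $x$ is injective on $H^k_{S^1}(\hat K;\Q)$ for $k\geq2n$. Hence $x^n=0$ on $\hat K$.

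Regard $\hat K$ as a set of parametrized loops. By the continuity of equivariant cohomology, see \cite{FR}, $x^n$ vanishes on an invariant open neighborhood $\hat O$ of $\hat K$ in $C^0(S^1,X)$. Apply Proposition \ref{prop:cover} with $m=1$ and $O_1=\hat O/S^1$, so that $U_1=\M^F$. A point of $\Sigma$ over $e(u)$ fixes the origin of the coordinate $t$, and hence a parametrization of $\ell_u(\sigma_1(u))$. This defines an equivariant map from the circle bundle $e^*\Sigma\to\M^F$ to $\hat O$. It follows that $e^*[\om]^n=0$ on $\M^F$, contradicting Proposition \ref{prop:injective}.
\end{proof}

\begin{Rmk}\label{rmk:sharp}
Let $M=\CP^k\times Z$, where $Z$ is a closed aspherical integral symplectic manifold of dimension $2l$. Then $\cl(M;\Q)\geq k+2l$. Add a Morse function on $\CP^k$ with critical values $0,\ldots,k$ to a self-indexing one on $Z$. The sum $g$ is a Morse function with $k+2l+1$ critical values. For $f=1+\eps\,g\circ\wp$, the Reeb flow of $\alpha_f$ projects to the Hamiltonian flow of $(1+\eps g)^{-1}$. If $\eps$ is small, this flow has no non-constant orbits of period less than $\frac32$. The Reeb orbits with period in $(\frac12,\frac32)$ are then exactly the fibers over the critical points of $g$, and their periods are the critical values of $f$. So \eqref{eq:Q} is an equality.
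\end{Rmk}

\subsection{Hypersurfaces in $\R^{2n}$}

The space $\R^{2n}\setminus\{0\}$, with $r=\pi|x|^2$, is the symplectization of the Hopf fibration over $\CP^{n-1}$, and $r\alpha$ is the radial Liouville form.

\begin{proof}[Proof of Corollary \ref{cor:euclid}]
Center the ball at the origin. After applying a Hamiltonian diffeomorphism supported in the ball, which preserves actions, we may assume that $Y$ encloses the origin. We may also assume that there are finitely many closed characteristics. Theorem \ref{thm:general}, with $a$ small and $b=\pi R_2^2$, gives $n$ different actions in $(0,\pi R_2^2)$. By hypothesis, the covers of one closed characteristic account for at most $k$ of them.
\end{proof}

\begin{Rmk}\label{rmk:iterates}
Iterated orbits have to be counted in Theorem \ref{thm:general}. For $3<S<4$, the ellipsoid in $\R^4$ whose axis orbits have actions $1$ and $S$ embeds symplectically into the ball $\{\pi|x|^2<3\}$, see \cite{McS}. As above, we may assume that its interior contains the origin. Its boundary is of contact type, and the only periodic orbits on it with action in $(0,3)$ are the short orbit and its double cover. Thus \eqref{eq:Q} is an equality, and both terms come from the same closed characteristic.
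\end{Rmk}

\end{document}
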